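\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\si}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tr}{\odot}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ps}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The complex cobordism rings of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the complex cobordism of all symmetric groups, integrally, as a Hopf ring. The generators are Chern classes, and the relations come from one congruence involving the formal group law. The mod-two presentation of Giusti, Salvatore and Sinha is the case of the additive law over $\F_2$. Our presentation also holds in Landweber exact theories and in Morava $K$-theories. For even theories with Noetherian coefficients we find exactly the symmetric groups for which it holds.
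\end{abstract}

\maketitle

\section{Introduction}

Giusti, Salvatore and Sinha \cite{GSS} found that the mod-two cohomology rings of the symmetric groups $\si_n$ have a short presentation when they are taken together as a Hopf ring. We show that their presentation is one fibre of a presentation over the Lazard ring $L=MU^*$, and that the latter computes complex cobordism.

\begin{definition}
A component Hopf ring is a commutative and cocommutative bialgebra $(H,\tr,\Delta)$, graded by weight as $H=\bigoplus_{n\ge0}H_n$ with $H_0$ the ground ring, together with a second product $\cdot$. This product vanishes between different weights and makes each $H_n$ a commutative algebra with unit $1_n$. The components $H_{a+b}\to H_a\otimes H_b$ of $\Delta$ are maps of unital algebras, and
$$a\cdot(b\tr c)=\sum (a'\cdot b)\tr(a''\cdot c),\qquad\text{where }\Delta a=\sum a'\otimes a''.$$
\end{definition}

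An antipode exists automatically. For $H_n=MU^*(B\si_n)$ the tensor products are completed, $\cdot$ is cup product, and $\tr$ and $\Delta$ are transfer and restriction along $\si_a\times\si_b\subset\si_{a+b}$. This structure is due to Strickland and Turner \cite{ST}.

Let $c_{i,n}$ be the Chern classes of the permutation representation of $\si_n$, so that $c_{0,n}=1_n$, and $c_{n,n}=0$ for $n>0$. Write $x_1,\dots,x_n$ for the Chern roots and $F$ for the universal formal group law, and set
$$f_n(t)=\prod_i(t+x_i)=\sum_i c_{i,n}t^{n-i},\qquad e_n(t)=\prod_i(t+_Fx_i).$$
The coefficients of $e_n$ are universal power series in the $c_{i,n}$. The sum $e(t)=\sum_{n\geq 0} e_n(t)$ is invertible for $\tr$, so we may define $D_n(x,y)$, of weight $n$, by
$$e(x+_Fy)=e(x)\tr e(y)\tr\sum_{n\ge0}D_n(x,y).$$

\begin{theorem}\label{T:main}
As a complete component Hopf ring over $L$, $\bigoplus_n MU^*(B\si_n)$ is generated by the classes $c_{i,n}$ with $0\le i<n$. Their coproducts are given by
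$$\Delta f_n(t)=\sum_{a+b=n}f_a(t)\otimes f_b(t).$$
A complete set of relations is given by the congruences
\begin{equation}\label{E:rel}
D_n(x,y)\equiv0\quad\text{modulo the cup product ideal }\big(e_n(x),e_n(y)\big),\qquad n\ge2.
\end{equation}
\end{theorem}

The congruence says that a Weierstrass remainder vanishes, and $n-1$ explicit combinations of its coefficients suffice. For the additive law it becomes $f(x+y)=f(x)\tr f(y)$, where $f=\sum f_n$. From this case we recover the main theorem of \cite{GSS}, and find that relations of the same shape over $\Z$ present the Chow rings of symmetric groups.

The presentation makes sense with coefficients in any $L$-module. If $E$ is an $MU$-module spectrum in the sense of \cite{EKMM}, we say that the presentation \emph{holds for $E^*(B\si_n)$} when its weight $n$ part, with coefficients in $E^*$, maps isomorphically to that group. For a Noetherian $L$-algebra $A$, let $g_p(A)$ be the grade of the ideal generated by the coefficients of the $p$-series $[p](x)$. This is the length of a maximal regular sequence in the ideal, or $\infty$ for the unit ideal.

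\begin{theorem}\label{T:range}
Let $E$ be an $MU$-module spectrum. If $E^*$ is Landweber exact, the presentation holds for $E^*(B\si_n)$ for all $n$. If $E^*$ is an evenly graded commutative Noetherian $L$-algebra, then for each $n$ the following are equivalent.
\begin{enumerate}
\item The presentation holds for $E^*(B\si_n)$.
\item $E^*(B\si_n)$ is concentrated in even degrees.
\item $g_p(E^*)\ge\lfloor n/p\rfloor$ for every prime $p$.
\end{enumerate}
\end{theorem}

Thus the presentation computes every Morava $K$-theory and $E$-theory of every symmetric group. It computes $BP\langle h\rangle^*(B\si_n)$ exactly when $n<p(h+2)$. Outside of this range we obtain only a finite spectral sequence. Some restriction is unavoidable, since we exhibit two theories with the same coefficient ring and formal group law whose values on $B\si_6$ differ.

We start with the algebra, constructing the presented Hopf ring and showing that its $\tr$-indecomposables are complete intersections. We then review Morava $E$-theory and prove Theorem~\ref{T:main}. Derived symmetric powers of Koszul complexes give a finite resolution of $MU^*(B\si_n)$, which leads to the positive part of Theorem~\ref{T:range}, and Milnor's operations give the converse. The last section returns to the generators of \cite{GSS}.

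The results of \cite{GSS} were extended to odd primes by Guerra \cite{Gu} and to extended powers by Guerra, Salvatore and Sinha \cite{GuSS}, from whom we take the term ``component''. In generalized cohomology, Hunton \cite{Hu} and Hopkins, Kuhn and Ravenel \cite{HKR} showed that symmetric groups have even Morava $K$-theory. Generation by transferred Euler classes is found in \cite{HKR} and, for Chow rings, in \cite{To}. Strickland and Turner \cite{ST} described the Hopf ring in Morava $E$-theory after a rational extension of scalars. The closest earlier result, and our main input, is the theorem of Strickland \cite{St}, building on Kashiwabara \cite{Ka}, that Morava $E$-theory modulo transfers classifies finite subgroups of the formal group. To our knowledge the relations in $MU^*(B\si_n)$ have not been determined before for general $n$.

The idea of testing a presentation of cobordism in Morava theories of all heights is due to Ravenel, Wilson and Yagita \cite{RWY}; see also Barthel and Stapleton \cite{BS}. Relation~\eqref{E:rel} is modeled on the main relation of Ravenel and Wilson \cite{RW}, and reflects the principle of Quillen \cite{Qu} and Ando \cite{An} that power operations are isogenies. For elementary abelian groups, the effect of the rank on $BP\langle h\rangle$-cohomology was studied in \cite{St2,Po}.

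\tableofcontents

\section{Hopf rings arising from formal group laws}

Modules are graded and elements are homogeneous. Products, limits and power series are formed degree by degree. The variables $t,x,y$ have degree two, and $L$ vanishes in positive degrees.

\begin{definition}
A profree module is a product $P=\prod_b Lb$, where only finitely many basis elements $b$ lie below any given degree. For an $L$-module $N$ we set $P(N)=\prod_b Nb$. We write $P_{\le s}$ for the quotient of $P$ which is free on the basis elements of degree at most $s$.
\end{definition}

We have $P(N)=\operatorname{Hom}_L(P^\vee,N)$, where $P^\vee$ is free on the dual basis. So $P(N)$ is exact in $N$ and commutes with limits. A morphism $P\to P'$, meaning a continuous linear map of degree zero, may be prescribed arbitrarily on the basis, because $b'$ can occur in the image of $b$ only if $|b|\le|b'|$. It is dual to a map $P'^\vee\to P^\vee$, and so induces maps $P(N)\to P'(N)$.

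Lifting basis elements shows that two morphisms with the same image factor through each other, so they have the same cokernel on every $N$. In the same way, the usual proofs of the comparison theorem and the horseshoe lemma apply to profree resolutions with continuous augmentation to a Hausdorff module. These remarks hold over any evenly graded ring which vanishes in positive degrees.

\begin{definition}
For $n\ge1$ let $\Lambda_n=L\ps{c_{1,n},\dots,c_{n-1,n}}$, with $|c_{i,n}|=2i$ and unit $1_n$. A Hopf monomial of length $\ell$ is an unordered product $a_1\tr\dots\tr a_\ell$ of monomials $a_i\in\Lambda_{n_i}$. Its type is the partition $\lambda=(n_1,\dots,n_\ell)$. Let $\cF_\lambda$ be profree on the Hopf monomials of type $\lambda$, and let $\cF_n=\bigoplus_{\lambda\vdash n}\cF_\lambda$.
\end{definition}

Give $\cF=\bigoplus\cF_n$ the coproduct of Theorem~\ref{T:main}, extended multiplicatively. Extend the products of the $\Lambda_n$ by distributivity, so that in terms of iterated coproducts
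$$\Big(\bigodot_i a_i\Big)\cdot\Big(\bigodot_j b_j\Big)=\sum\bigodot_{i,j}\big(a_i^{(j)}\cdot b_j^{(i)}\big).$$
This is the usual free construction (compare \cite{RW}), and it makes $\cF$ the free complete component Hopf ring on the $c_{i,n}$. Cup product with $\Lambda_n$ preserves each summand $\cF_\lambda$ of $\cF_n$.

Since $e_n(x)\equiv x^n$ modulo the $c_{i,n}$ with $i>0$, each element of $\cF_n\ps{x,y}$ has a unique remainder modulo $(e_n(x),e_n(y))$ which has degree less than $n$ in each variable. For $m\ge2$ let $\nu(m)$ be the greatest common divisor of the $\binom mi$ with $0<i<m$. It equals $p$ if $m$ is a power of a prime $p$, and $1$ otherwise. Let
$$\kappa_m=\big((x+y)^m-x^m-y^m\big)/\nu(m).$$
Fix an integer combination $\tau_m$ of the functionals ``coefficient of $x^iy^{m-i}$'', for $0<i<m$, such that $\tau_m(\kappa_m)=1$.

\begin{definition}\label{D:U}
For $2\le m\le n$, let $r_{n,m}\in\cF_n$ be the value of $\tau_m$ on the remainder of $D_n$. It has degree $2(n-m)$. Let $P\to\cF_n$ be the morphism from a profree module whose basis maps to the elements
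$$(r_{k,m}\cdot a)\tr b,$$
where $2\le m\le k\le n$, $a$ is a monomial of $\Lambda_k$, and $b$ is a Hopf monomial of weight $n-k$. The presented module $U_n(N)$ is the cokernel of $P(N)\to\cF_n(N)$.
\end{definition}

\begin{example}
Write $c=c_{1,2}$ and $\bar c=[-1](c)$. Then $\cF_2=L\ps c\oplus L(1_1\tr1_1)$, with $c\cdot(1_1\tr1_1)=0$, and $e_2(x)=x(x+_Fc)$. With $z=x+_Fy$ we have
$$D_2=e_2(z)-e_2(x)-e_2(y)+(x^2+xy+y^2-xz-yz)\,1_1\tr1_1.$$
The remainder is a multiple of $xy$. We find its first component by setting $x=y=\bar c$, and its second by reducing modulo $(x^2,y^2)$. This gives
$$r_{2,2}=[2](\bar c)/\bar c-1_1\tr1_1,$$
which is Quillen's formula for the transfer \cite{Qu}. Cup product with $\bar c$ gives the familiar relation $[2](\bar c)=0$.
\end{example}

\section{Finite subgroups and Koszul complexes}

Let $\bar r_{n,m}\in\Lambda_n$ be the part of $r_{n,m}$ of length one. The length one part of $D_n$ is $e_n(x+_Fy)-e_n(x)-e_n(y)$. So $\bar r_{n,m}=\tau_m(\rho)$, where $\rho(x,y)$ is the remainder of $e_n(x+_Fy)$ over $\Lambda_n$. Specializing to the additive law shows that
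\begin{equation}\label{E:lead}
\bar r_{n,m}=\nu(m)\,c_{n-m,n}+(\text{monomials of higher degree, with coefficients in }L^{<0}).
\end{equation}

The divisor $Z=\{e_n(x)=0\}$ contains zero, and it is closed under addition exactly when $\rho=0$. In that case $(a,b)\mapsto(a,a+b)$ is a closed embedding of the finite free scheme $Z\times Z$ in itself, hence an isomorphism. So $\rho=0$ is the condition that $Z$ be a subgroup.

\begin{proposition}\label{P:ci}
For every $s\geq 0$, the coefficients of $\rho$ generate the same ideal of $(\Lambda_n)_{\le s}$ as do $\bar r_{n,2},\dots,\bar r_{n,n}$.
\end{proposition}

\begin{proof}
It suffices to work in the localization $R$ of $(\Lambda_n)_{\le s}$ at a prime $p$. If $n$ is not a power of $p$ then $\bar r_{n,n}$ is a unit by \eqref{E:lead}, so assume that it is one. The ring $R$ has a unique maximal homogeneous ideal $\mm$, with quotient $\F_p$. Let $J$ be the ideal generated by the coefficients of $\rho$, and write
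$$e_n(x+_Fy)=\rho(x,y)+a(x,y)e_n(x)+b(x,y)e_n(y).$$
Modulo $\mm$ the left side is $x^n+y^n$. Hence $J\subset\mm$, and modulo $\mm$ we have $a\in1+(y^n)$ and $b\in1+(x^n)$.

Expand $e_n(x+_Fy+_Fz)$ in two ways in $R\ps{x,y,z}/(e_n(x),e_n(y),e_n(z))$, which is a free $R$-module. We obtain
$$\rho(x+_Fy,z)+a(x+_Fy,z)\rho(x,y)=\rho(x,y+_Fz)+b(x,y+_Fz)\rho(y,z).$$
So the image $\tilde\rho$ of $\rho$ in $(J/\mm J)[x,y]$ satisfies
$$\tilde\rho(x+y,z)+\tilde\rho(x,y)=\tilde\rho(x,y+z)+\tilde\rho(y,z)$$
modulo $(x^n,y^n,z^n)$. Every term has degree less than $n$ in each variable, so this is an identity of polynomials. Also $\tilde\rho$ is symmetric and $\tilde\rho(x,0)=0$. Lazard's lemma on symmetric cocycles \cite{Laz} says that such a polynomial has the form $\sum_{m\ge2}\alpha_m\kappa_m$. The $\alpha_m=\tau_m(\tilde\rho)$ therefore span $J/\mm J$.

If $m>n$, let $p^j$ be the largest power of $p$ which is less than $m$. Then $p^j\ge n$, and the coefficient of $x^{p^j}y^{m-p^j}$ in $\kappa_m$ is prime to $p$. So $\alpha_m=0$, and Nakayama's lemma completes the proof.
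\end{proof}

Let $K_n$ be the Koszul complex of $\bar r_{n,2},\dots,\bar r_{n,n}$ over $\Lambda_n$. It is a complex of profree $L$-modules. Given a prime $p$, let $v_0=p$ and let $v_1,v_2,\dots\in BP^*\subset L_{(p)}$ be the Hazewinkel generators. Set $I_h=(v_0,\dots,v_{h-1})$ and $B_h=v_h^{-1}L_{(p)}/I_h$ for $h\ge0$. The union $I_\infty$ of the $I_h$ is the ideal of coefficients of $[p](x)$.

\begin{lemma}\label{L:Kn}
Let $n\ge2$.
\begin{enumerate}
\item $K_n$ is contractible over $L[1/\nu(n)]$.
\item If $n=p^k$, then over $L_{(p)}$ it is homotopy equivalent to a profree complex of length $k$.
\item $H_iK_n(N)=0$ for $i>0$ and every $B_h$-module $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $\bar r_{n,n}$ becomes a unit.

For the second, \eqref{E:lead} allows us to use $\bar r_{n,m}$ as a coordinate in place of $c_{n-m,n}$ whenever $m$ is not a power of $p$. Setting these coordinates to zero gives a quasi-isomorphism to a Koszul complex on $k$ elements over a power series ring. A quasi-isomorphism of bounded profree complexes is a homotopy equivalence.

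For the third we may assume $n=p^k$ and $h\ge1$. Over $B_h\otimes(\Lambda_n)_{\le s}/(\bar r)$ the divisor $Z$ is a subgroup of order $n$, by Proposition~\ref{P:ci}. A commutative finite free group scheme is killed by its order, by Deligne's theorem \cite{TO}. Since $[n](x)$ is a unit multiple of $x^{n^h}$, the Chern roots satisfy $x_i^{n^h}=0$ in the splitting algebra of $f_n$, which is faithfully flat. So all monomials in the $c_{i,n}$ of degree greater than $s_0=2n^{h+1}$ vanish.

Let $\mathfrak a$ be the finitely generated ideal of $\Lambda_n(B_h)$ which these monomials generate. Taking $s=s_0+2n$ gives $\mathfrak a\subset(\bar r)+(c_{1,n},\dots,c_{n-1,n})\mathfrak a$, so $\mathfrak a\subset(\bar r)$ by Nakayama's lemma. Thus $(\bar r)$ contains powers of the $n-1$ variables, and these form a regular sequence on $\Lambda_n(N)$. When an ideal with $d$ generators contains a regular sequence of length $d$ on a module, the Koszul homology of those generators vanishes in positive degrees \cite[Theorem 1.6.16]{BH}.
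\end{proof}

\begin{definition}
For a profree complex $K$, let $\mathbb L\Sym^mK$ be the normalized complex of the degreewise completed $m$th symmetric power of its Dold--Kan simplicial module. If $\lambda$ has $m_i$ parts equal to $i$, let $K_\lambda$ be the completed tensor product of the $\mathbb L\Sym^{m_i}K_i$. Set $G_\lambda(N)=H_0K_\lambda(N)$.
\end{definition}

Degeneracies take monomials to monomials, so these complexes are profree. The term of $K_\lambda$ in degree zero is $\cF_\lambda$. The boundaries in it are the infinite linear combinations of the elements $(\bar r_{k,m}\cdot a)\tr b$ of type $\lambda$.

\begin{proposition}\label{P:Klambda}
Let $\lambda$ be a partition of $n$.
\begin{enumerate}
\item If $\lambda$ has a part $k\ge2$ and $\nu(k)$ acts invertibly on $N$, then $K_\lambda(N)$ is exact.
\item $H_iK_\lambda(N)=0$ for $i>\lfloor n/p\rfloor$ and every $L_{(p)}$-module $N$.
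\item $H_iK_\lambda(N)=0$ for $i>0$ and every $B_h$-module $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the free complexes $K^\vee$, the construction $\mathbb L\Sym^m$ is the degreewise divided power. It therefore commutes with extension of scalars, and over any ring it preserves homotopy equivalences \cite{Do}. If $K$ has length $k$ then $\mathbb L\Sym^mK$ has length at most $mk$, since any $m$ order-preserving surjections $[q]\to[j_i]$ with all $j_i\le k$ identify a common adjacent pair once $q>mk$. The first two statements now follow from Lemma~\ref{L:Kn} and the inequality $k\le p^{k-1}$.

For the third, apply Lemma~\ref{L:Kn}(3) to injective modules $N$. It shows that the bounded free cochain complex $B_h\otimes K_i^\vee$ is exact in positive degrees. So this complex is homotopy equivalent to a projective module in degree zero, and the same is then true of $B_h\otimes K_\lambda^\vee$.
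\end{proof}

Let $G_{\lambda,s}$ be the quotient of $(\cF_\lambda)_{\le s}$ by the image of the boundaries. It is a finitely presented $L$-module, because elements of degree greater than $s$ map to zero. Let $\widehat L=L\otimes\widehat\Z$, where $\widehat\Z$ is the profinite completion of $\Z$, and note that $\widehat L/L$ is a rational vector space.

\begin{corollary}\label{C:sep}
An element of $G_\lambda(L)$ which vanishes in every $G_{\lambda,s}$ is zero.
\end{corollary}

\begin{proof}
This is clear for $\lambda=(1,\dots,1)$, where $G_\lambda(L)=L$. Otherwise $K_\lambda(\widehat L/L)$ is exact, so $G_\lambda(L)\cong G_\lambda(\widehat L)$. In each degree $K_\lambda(\widehat L)$ is a complex of compact groups, so its boundaries are closed.
\end{proof}

\section{Review of power operations and Morava $E$-theory}\label{S:review}

Let $Y_s$ be the $s$-skeleton of a model of $B\si_n$ of finite type. The image of $\widetilde{MU}{}^q(Y_{s+1})$ in $\widetilde{MU}{}^q(Y_s)$ is finite. Hence $MU^*(B\si_n)=\lim MU^*(Y_s)$, and the reduced groups are profinite.

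A class of degree greater than $s$ vanishes on $Y_s$, so evaluating Hopf monomials defines a continuous map
$$\phi:\cF_n\to MU^*(B\si_n).$$
It is compatible with both products and with restriction, by the Whitney formula and \cite[Theorem 3.2]{ST}.

\begin{proposition}\label{P:holds}
The map $\phi$ kills every coefficient of the remainder of $D_n$, for $n\ge1$. In particular it factors through $U_n(L)$.
\end{proposition}

\begin{proof}
We use tom Dieck's power operations $P_n:MU^{2q}(X)\to MU^{2qn}(B\si_n\times X)$, defined for all integers $q$; see \cite{tD} and \cite[Chapter VIII]{BMMS}. They satisfy
$$P_n(ab)=P_n(a)\cdot P_n(b),\qquad P_n(a+b)=\sum_{i+j=n}P_i(a)\tr P_j(b).$$
If $t$ is the Euler class of a line bundle, then $P_n(t)$ is the Euler class of its tensor product with the permutation representation, which is $e_n(t)$.

Take $X=\mathbb CP^\infty\times\mathbb CP^\infty$ and write $x+_Fy=x+y+xyg$. Applying $\sum_n P_n$ gives
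$$\phi(D_n)=P_n(xyg)=e_n(x)\cdot e_n(y)\cdot P_n(g),$$
whose remainder is zero.
\end{proof}

For a profree module $P$, let $W(P)$ be the $MU$-module $\bigvee_b\Sigma^{|b|}MU\simeq\prod_b\Sigma^{|b|}MU$. Cohomology of $MU$-modules will mean homotopy classes of module maps, so that $E^*W(P)=P(E^*)$. The Hopf monomials define a map $MU\wedge B\si_{n+}\to W(\cF_n)$. By Proposition~\ref{P:holds} it induces
$$\phi_E:U_n(E^*)\to E^*(B\si_n)$$
for every $MU$-module $E$, and this is the map meant in Theorem~\ref{T:range}. When $E$ is a ring in the homotopy category of $MU$-modules, $\phi_E$ is compatible with both products and with restriction. Indeed, each compatibility follows from an identity between maps to a product of suspensions of $MU$, and these identities are the case $E=MU$.

Now let $E$ be Morava $E$-theory of height $h$ at $p$. Its coefficients are
$$E^*=\mathbb W(\F_{p^h})\ps{u_1,\dots,u_{h-1}}[u^{\pm1}].$$
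Up to powers of $u$, the standard map $BP^*\to E^*$ sends $v_i$ to $u_i$ for $0<i<h$, sends $v_h$ to $1$, and sends the remaining generators to zero.

\begin{theorem}[Strickland {\cite[Theorems 1.1 and 3.2]{St}}]\label{T:Str}
Each $E^*(B\si_n)$ is a finitely generated free $E^*$-module. Its quotient $\bar R_n$ by the transfers from proper subgroups $\si_a\times\si_b$ is free and classifies subgroups of order $n$ of the formal group, the universal subgroup being the divisor of the permutation representation. Under $\tr$ the sum $\bigoplus_nE^*(B\si_n)$ is a polynomial algebra with indecomposables $\bigoplus_{n\ge1}\bar R_n$.
\end{theorem}

The divisor of the permutation representation is $-Z$, which is a subgroup exactly when $Z$ is. So Proposition~\ref{P:ci} and Krull's intersection theorem give, for any complex orientation of $E$,
\begin{equation}\label{E:Rn}
\bar R_n=\Lambda_n(E^*)/(\bar r_{n,2},\dots,\bar r_{n,n}).
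\end{equation}
Varying the orientation lets us detect all of cobordism. The next lemma is in the spirit of \cite{RWY,BS}.

\begin{lemma}\label{L:detect}
Let $z$ be a nonzero element of a finitely presented $L$-module $M$. There is a Morava $E$-theory with a complex orientation for which $z$ is nonzero in $E^*\otimes_LM$.
\end{lemma}

\begin{proof}
Choose $p$ with $z\ne0$ in $M_{(p)}$, and write $L_{(p)}=BP^*[y_1,y_2,\dots]$. For some $m$, both $M_{(p)}$ and $z$ are extended from a module $M'$ over
$$L'=\Z_{(p)}[v_1,\dots,v_m,y_1,\dots,y_m].$$
Take $h>2m$. Extend the standard map $BP^*\to E^*$ by sending $y_j$ to $u_{m+j}$, times the appropriate power of $u$, for $j\le m$, and to zero for $j>m$. The resulting formal group law has the standard one as its $p$-typification. The two are thus strictly isomorphic, so our map comes from an orientation of $E$.

The ring $E^*$ is flat over $L'$, so $E^*\otimes_LM=E^*\otimes_{L'}M'$ contains $E^*/\operatorname{Ann}_{L'}(z)E^*$, generated by $z$. This is nonzero, because the maximal homogeneous ideal of $L'$ generates a proper ideal of $E^*$.
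\end{proof}

\section{Generators and relations in complex cobordism}

Filter $U_n(N)$ by the images of the series in Hopf monomials of length at least $\ell$. The element $(r_{k,m}\cdot a)\tr b$ equals $(\bar r_{k,m}\cdot a)\tr b$ plus longer terms. So the sum of the $G_\lambda(N)$, over partitions of length $\ell$, maps onto the $\ell$th filtration quotient.

\begin{theorem}\label{T:iso}
The map $\phi:U_n(L)\to MU^*(B\si_n)$ is an isomorphism. The $\ell$th filtration quotient of $U_n(L)$ is the sum of the $G_\lambda(L)$ over partitions $\lambda$ of $n$ of length $\ell$.
\end{theorem}

\begin{proof}
Suppose that $w\in\cF_n$ involves only Hopf monomials of length at least $\ell$, and that $\phi(w)=0$. We claim that its component $w_\lambda$ vanishes in $G_\lambda(L)$ for each $\lambda$ of length $\ell$.

Take an oriented Morava $E$-theory, and let $\cT=\bigoplus_{k\ge1}E^*(B\si_k)$. By Theorem~\ref{T:Str}, $\cT^{\tr\ell}/\cT^{\tr(\ell+1)}$ is the $\ell$th symmetric power of $\bigoplus\bar R_k$. By \eqref{E:Rn}, its summand of type $\lambda$ has an evident linear map to $E^*\otimes_LG_{\lambda,s}$.

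In each degree $E^*(B\si_n)$ is compact in the topology defined by the maximal ideal of $E^0$. The kernels of restriction to the $Y_s$ are closed and have zero intersection, so they tend to zero. Thus the series defining the image of $\phi(w)$ converges in this topology. Submodules of finitely generated $E^*$-modules are closed, and linear maps between such modules are continuous. We may therefore apply the map above term by term, and we find that $w_\lambda$ vanishes in $E^*\otimes_LG_{\lambda,s}$. This holds for every $E$ and $s$, so Lemma~\ref{L:detect} and Corollary~\ref{C:sep} prove the claim.

The claim identifies the filtration quotients. It also shows that we can subtract relations from $w$ so as to increase $\ell$. Lengths are at most $n$, so $\phi$ is injective.

Next we show that the image of $\phi$ is dense. Let $z\in MU^*(B\si_n)$, and let $M$ be the cokernel of $\cF_n\to MU^*(Y_s)$. Then $M$ is finitely presented, since $L$ is coherent and the map factors through $(\cF_n)_{\le s}$. For any oriented Morava $E$-theory we have $E^*(Y_s)=E^*\otimes_LMU^*(Y_s)$, by Landweber exactness \cite{La}. Hopf monomials span $E^*(B\si_n)$, by \eqref{E:Rn}, Nakayama's lemma and induction on $n$. So $z$ vanishes in $E^*\otimes_LM$, and by Lemma~\ref{L:detect} it vanishes in $M$.

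Finally, $\phi$ extends to a map
$$U_n(\widehat L)\to\lim\big(MU^*(Y_s)\otimes\widehat\Z\big)=\widehat L\oplus\widetilde{MU}{}^*(B\si_n).$$
Its image is compact in each degree, so by density $z$ is the image of some $w\in U_n(\widehat L)$. By Proposition~\ref{P:Klambda}(1), $G_\lambda(\widehat L/L)=0$ unless $\lambda=(1,\dots,1)$. Since $U_n$ is right exact, we can write $w=w'+\alpha\,1_1^{\tr n}$, where $w'$ comes from $U_n(L)$ and $\alpha\in\widehat L$. Restricting to a point gives $n!\,\alpha\in L$. As $\widehat L/L$ is torsion free, $\alpha\in L$. So $\phi$ is onto.
\end{proof}

The same proof applies to $\si_a\times\si_b$, using the complexes $K_\lambda\widehat\otimes K_\mu$ and the K\"unneth isomorphism in Morava $E$-theory. It identifies $MU^*(B\si_a\times B\si_b)$ with the quotient of $\cF_a\widehat\otimes\cF_b$ by the relations in the two factors. So the coproduct descends along with the two products. Together with Proposition~\ref{P:holds}, this proves Theorem~\ref{T:main}.

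\section{Other cohomology theories through a finite resolution}

\begin{lemma}\label{L:acyclic}
Fix a prime $p$ and an integer $r\geq 0$. Let $C$ be a complex of profree modules in nonnegative homological degrees. Suppose that $H_iC(N)$ vanishes for $i>0$ when $N$ is a module over some $B_h$, and for $i>r$ when $N$ is any $L_{(p)}$-module.
\begin{enumerate}
\item If $N$ is a Landweber exact $L_{(p)}$-module, then $H_iC(N)=0$ for $i>0$.
\item Let $A$ be an evenly graded Noetherian $L_{(p)}$-algebra and let $g=g_p(A)$. Then $H_iC(A)=0$ for $i>\max(0,r-g)$. If $g<r$, then $H_{r-g}C(A)$ contains $H_rC(N')$ for some nonzero module $N'$ killed by $I_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a module $M$ acyclic if $H_iC(M)=0$ for $i>0$. Acyclic modules are closed under extensions. By the Milnor sequence they are also closed under limits of towers of surjections. In the second case write $N=A$.

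Suppose first that $I_tN=N$ for some $t$. We show by descending induction on $h\le t$ that $M$ is acyclic, where $M=N/I_hN$ in the first case, and $M$ is any finitely generated $A$-module killed by $I_h$ in the second. For $h=t$ we have $M=0$. For $h<t$ put $v=v_h$. Each $v^jM/v^{j+1}M$ is acyclic by induction, so $\widehat M=\lim M/v^jM$ is acyclic. The $v$-power torsion of $M$ is bounded, so $M\to\widehat M$ induces isomorphisms on the kernel and the cokernel of $v$. Hence $v$ acts invertibly on the kernel and cokernel of $M\to\widehat M$. These are then $B_h$-modules, so they are acyclic, and the long exact sequences show that $M$ is acyclic. Taking $h=0$, we find that $N$ is acyclic.

In general, take $t=g=r$ in the first case, and choose $t$ with $I_tA=I_\infty A$ in the second. We have already treated $g=\infty$. Consider the \v Cech complex
$$N=N^0\to N^1=\bigoplus_{i<t}N[v_i^{-1}]\to N^2=\bigoplus_{i<j<t}N[v_i^{-1}v_j^{-1}]\to\cdots.$$
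Its terms $N^j$ with $j>0$ are acyclic by the previous paragraph. Its cohomology $H^j$ vanishes for $j<g$, and in the second case $H^g\ne0$. Let $Z^0=N$, and let $Z^j$ be the cokernel of $N^{j-1}\to N^j$. For $j<g$ we have exact sequences $0\to Z^j\to N^{j+1}\to Z^{j+1}\to0$. Therefore
$$H_iC(N)\cong H_{i+g}C(Z^g)\qquad\text{for }i>0,$$
which proves the vanishing statements.

For the last statement, $H^g\subset Z^g$ is nonzero and each of its elements is killed by a power of $I_t$. So it contains a nonzero submodule $N'$ killed by $I_tA=I_\infty A$. The functor $H_rC$ is left exact on $L_{(p)}$-modules, so $H_rC(N')\subset H_rC(Z^g)$.
\end{proof}

\begin{corollary}\label{C:acyclic}
Let $\lambda\vdash n$. Suppose that $N$ is Landweber exact, or is an evenly graded Noetherian $L$-algebra with $g_p(N)\ge\lfloor n/p\rfloor$ for all $p$. Then $H_iK_\lambda(N)=0$ for $i>0$.
\end{corollary}

\begin{proof}
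We may assume that $\lambda$ has a part $k\ge2$. Choose $p$ with $\nu(k)\in\{1,p\}$. The kernel and cokernel of $N\to N_{(p)}$ are $\Z[1/p]$-modules, so by Proposition~\ref{P:Klambda}(1) we may replace $N$ by $N_{(p)}$. This does not change $g_p$, since the ideal in question contains $p$. The rest of Proposition~\ref{P:Klambda} allows us to apply Lemma~\ref{L:acyclic} with $r=\lfloor n/p\rfloor$.
\end{proof}

Taking $N=L$, we see that $K_\lambda$ is a resolution of $G_\lambda(L)$. Theorem~\ref{T:iso} and the horseshoe lemma now give a finite profree resolution
$$0\to C_d\to\dots\to C_1\to C_0=\cF_n\xrightarrow{\ \phi\ }MU^*(B\si_n)\to0.$$
The complex $C$ has a degreewise split filtration whose quotients are the $K_\lambda$. So it satisfies the hypotheses of Lemma~\ref{L:acyclic} with $r=\lfloor n/p\rfloor$, and also the conclusion of Corollary~\ref{C:acyclic}. Moreover $H_0C(N)=U_n(N)$, since $C_1\to C_0$ has the same image as the morphism of Definition~\ref{D:U}.

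We realize this resolution by spectra, in the manner of Conner and Smith \cite{CS}. Convergence uses the flag manifold argument of \cite{HKR}.

\begin{theorem}\label{T:ss}
For every $MU$-module $E$ there is a finite spectral sequence, natural in $E$,
$$\big(H_iC(E^*)\big)^q\Longrightarrow E^{q-i}(B\si_n),$$
whose edge map is $\phi_E$. The differentials from this page onward lower $i$ by at least two.
\end{theorem}

\begin{proof}
Let $X_0=MU\wedge B\si_{n+}$. Suppose that $MU^*(X_i)$ has been identified with the image of $C_i$ in the resolution. The images of the basis elements define a map $X_i\to W(C_i)$. On cohomology it induces the given surjection, since both are continuous and they agree on the basis. Its cofibre $X_{i+1}$ has the kernel of this surjection as its cohomology, so we may continue. We reach $MU^*(X_{d+1})=0$. Once we know that $X_{d+1}\simeq0$, these cofibre sequences give the spectral sequence.

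Let $\mathcal W$ be the thick subcategory generated by the modules $W(P)$. It is closed under smash product over $MU$. It contains $MU\wedge B(\Z/m)_+$, because $B(\Z/m)$ is a circle bundle over $\mathbb CP^\infty$. So it contains $MU\wedge BV_+$ for every finite abelian group $V$.

The flag manifold $\mathrm{Fl}$ of $\mathbb C^n$ is a finite $\si_n$-complex with abelian stabilizers, so $\mathcal W$ contains $MU\wedge(\mathrm{Fl}_{h\si_n})_+$. By the Leray--Hirsch theorem $X_0$ is a retract of this module. Hence all $X_i$ lie in $\mathcal W$. Each $W(P)$ is a product of suspensions of $MU$, so $X_{d+1}$ has no nonzero maps to any object of $\mathcal W$. Its identity map is therefore zero.
\end{proof}

Under either hypothesis of Corollary~\ref{C:acyclic} on $E^*$, the spectral sequence is concentrated on the line $i=0$. This proves the Landweber exact case of Theorem~\ref{T:range} and the implication $(3)\Rightarrow(1)$. The implication $(1)\Rightarrow(2)$ is immediate.

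\section{Milnor operations and the range of the presentation}

The Milnor operation $Q_i$ is a map of $MU$-modules $H\F_p\to\Sigma^{2p^i-1}H\F_p$. Up to a unit it is the Bockstein for $i=0$, and the first $k$-invariant of the $MU$-module $k(i)$ for $i>0$.

\begin{lemma}\label{L:Milnor}
For $r\ge1$, the operation $Q_0\cdots Q_{r-1}$ is nonzero on $H^*(B\si_{pr};\F_p)$.
\end{lemma}

\begin{proof}
Let $\xi$ generate $H^1(\Z/p;\F_p)$, and let $\eta$ be its Bockstein. For $j\ge1$ there is a class $z_j\in H^*(B\si_p;\F_p)$ which restricts to $\xi\eta^{j(p-1)-1}$. Restrict $z=z_1\tr\dots\tr z_r$ to $V=(\Z/p)^r\subset(\si_p)^r$. Transfers from proper subgroups of $V$ vanish, so the double coset formula leaves one term for each ordering of the $r$ orbits. The result is $\xi_1\cdots\xi_r\psi$, where $\psi$ is a signed sum of $r!$ distinct monomials in the $\eta_i$.

The $Q_j$ are derivations with $Q_j\xi=\eta^{p^j}$ and $Q_j\eta=0$. So $Q_0\cdots Q_{r-1}z$ restricts to $\pm\det\big(\eta_i^{p^j}\big)\psi$, which is nonzero.
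\end{proof}

\begin{proposition}\label{P:top}
If $n=pr$ with $r\geq 1$, and $N$ is a nonzero $L_{(p)}$-module killed by $I_\infty$, then $H_rC(N)\ne0$.
\end{proposition}

\begin{proof}
First take $N=\F_p$. If $H_rC(\F_p)=0$, then Theorem~\ref{T:ss} filters $H^*(B\si_n;\F_p)$ with quotients only for $0\le i<r$. Each $Q_j$ is zero on homotopy groups, so it lowers the filtration. A composite of $r$ of them then vanishes, contrary to Lemma~\ref{L:Milnor}.

To reduce to this case, let $\Gamma=MU\wedge MU$. Each of its two $MU$-module structures makes $\Gamma^*$ free over $L$. By the Landweber exact case, the two resulting complexes $C(\Gamma^*)$ are profree resolutions of the Hausdorff module $\Gamma^*(B\si_n)$ over $\Gamma^*$. They are therefore homotopy equivalent, and remain so with coefficients in any $\Gamma^*$-module.

The ring $\Gamma^*$ classifies strict isomorphisms of formal group laws. Over $L_{(p)}/I_\infty$ the law $F$ is strictly isomorphic to its $p$-typification, which is additive. It follows that $C(N)\simeq C(N_0)$, where $N_0$ is the graded vector space $N$ with $L$ acting through $\F_p$. A shift of $\F_p$ is a summand of $N_0$, which completes the proof.
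\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem~\ref{T:range}]
Suppose that $g=g_p(E^*)<\lfloor n/p\rfloor$. We must find a class of odd degree. The reduced suspension spectrum of $B\si_n$ is the wedge of its primary parts. So the reduced $E_{(p)}$-cohomology of $B\si_n$ is a summand of its reduced $E$-cohomology, and we may assume that $E$ is $p$-local.

Restriction $\partial$ from $\si_k$ to $\si_{k-1}$ is onto in every cohomology theory. Indeed, set $\partial=0$ in weight zero. The double coset formula gives $\partial(1_{j+1}\tr w)=1_j\tr w+1_{j+1}\tr\partial w$, and hence
$$\partial\sum_{j\ge0}(-1)^j\,1_{j+1}\tr\partial^jz=z.$$
So we may assume that $n=pr$ with $r=g+1$.

By Lemma~\ref{L:acyclic} and Proposition~\ref{P:top}, $H_iC(E^*)$ vanishes for $i\ge2$ and is nonzero for $i=1$. The spectral sequence collapses, and the line $i=1$ contributes classes of odd degree.
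\end{proof}

One might hope that some other formula in the formal group law describes $E^*(B\si_n)$ for all even theories. There is no such formula.

\begin{proposition}
There are commutative $MU$-algebras $E$ and $E'$, whose coefficient rings are isomorphic evenly graded Noetherian $L$-algebras, such that $E^9(B\si_6)$ and $E'^{\,9}(B\si_6)$ are finite groups of different orders.
\end{proposition}

\begin{proof}
Let $M$ be the fibre of $Q_0Q_1Q_2:H\F_2\to\Sigma^{11}H\F_2$, and let $M'=H\F_2\vee\Sigma^{10}H\F_2$. For $\alpha\in\pi_{10}MU$, the module $MU/\alpha$ has cells only in dimensions $0$ and $11$. So its bottom cohomology class is killed by $Q_2$ and lifts to $M$. Thus $\alpha$ acts trivially on $\pi_*M$, and $\pi_*M\cong\pi_*M'$ as $L$-modules.

Both $M$ and $M'$ have homotopy only in degrees $0$ and $10$, so they are modules over the Postnikov section $R=\tau_{\le10}MU$. Take the trivial square-zero extensions $E=R\vee M$ and $E'=R\vee M'$. For $p=2$ and $r=3$, the class $z$ of Lemma~\ref{L:Milnor} has degree $1+3+5=9$. The long exact sequence then shows that $M^9(B\si_6)$ has smaller order than $M'^{\,9}(B\si_6)$, while $R^9(B\si_6)$ is finite.
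\end{proof}

\section{Generators after Giusti, Salvatore and Sinha}

We now change generators so as to recover the coproduct formula of \cite{GSS}.

\begin{definition}
If $z$ has weight $n$, we say that $zt^m$ has slope $n/m$. By induction on weight there is a unique factorization in $\cF$,
$$f(t)=\bigodot_{\sigma\ge1}\gamma_\sigma(t),$$
over rational numbers $\sigma$, in which $\gamma_\sigma(t)$ is $1_0$ plus terms of slope $\sigma$. For an integer $q$, write $\gamma_q(t)=\sum_m\gamma_{q,m}t^m$.
\end{definition}

The class $\gamma_{q,m}$ has weight $qm$ and degree $2m(q-1)$, and $\gamma_{1,m}=1_m$. Applying uniqueness of the factorization to $\Delta f=f\otimes f$ gives $\Delta\gamma_\sigma=\gamma_\sigma\otimes\gamma_\sigma$. In particular,
\begin{equation}\label{E:coprod}
\Delta\gamma_{q,m}=\sum_{i+j=m}\gamma_{q,i}\otimes\gamma_{q,j}.
\end{equation}
Regard $\Z$ and $\F_2$ as $L$-algebras through the additive law.

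\begin{theorem}\label{T:additive}
The component Hopf ring $\bigoplus_nU_n(\Z)$ is presented by the generators $\gamma_{q,m}$, with $q$ equal to $1$ or a prime power, the coproduct \eqref{E:coprod}, and the relations
\begin{equation}\label{E:dp}
\gamma_{q,i}\tr\gamma_{q,j}=\binom{i+j}i\gamma_{q,i+j}.
\end{equation}
The same holds for $\bigoplus_nU_n(\F_2)$, with $q$ restricted to $1,2,4,\dots$.
\end{theorem}

\begin{proof}
For the additive law $e=f$. For $n\geq 1$ the series $D_n$ is then a polynomial of total degree at most $n$ which is divisible by $xy$, so it is its own remainder. The relations thus say that $f(x+y)=f(x)\tr f(y)$. Define slopes using total degree in $x$ and $y$. By uniqueness of the factorization, the relations are equivalent to
$$\gamma_\sigma(x+y)=\gamma_\sigma(x)\tr\gamma_\sigma(y)\qquad\text{for all }\sigma.$$
For integer slopes this is \eqref{E:dp}.

Suppose that $\sigma>1$ and $\gamma_\sigma\ne1_0$. Let $zt^m$ be its first nonzero term of positive weight, and let $n=\sigma m$ be that weight. Then $z$ is primitive, so distributivity gives
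$$\tbinom niz=z\cdot(1_i\tr1_{n-i})=0\qquad\text{for }0<i<n.$$
Hence $n$ is a power of a prime $p$, and $pz=0$. The relation for $\gamma_\sigma$ gives $\binom miz=0$ for $0<i<m$, so $m$ is a power of $p$ as well, possibly $1$. Therefore $\sigma$ is a power of $p$. Over $\F_2$ we must have $p=2$.

Conversely, in the Hopf ring presented in the statement, $\bigodot_q\gamma_q(t)$ is monic in each weight and satisfies the coproduct formula and relation required of $f(t)$. We obtain maps in both directions. They are inverse by the previous paragraph and the uniqueness of the factorization.
\end{proof}

\begin{corollary}
The classes $\gamma_{q,m}\in MU^{2m(q-1)}(B\si_{qm})$, with $q$ equal to $1$ or a prime power, generate $\bigoplus_nMU^*(B\si_n)$ as a complete Hopf ring. They satisfy \eqref{E:coprod} exactly, and \eqref{E:dp} up to terms with coefficients in $L^{<0}$.
\end{corollary}

\begin{proof}
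By Theorem~\ref{T:additive}, a Hopf monomial of degree $d$ in the Chern classes is equal in $U_n(L)$ to an integral Hopf ring polynomial in the $\gamma_{q,m}$, plus a series in Hopf monomials of degree greater than $d$. Iterating gives a convergent expression.
\end{proof}

Finally we compare with two results of Totaro \cite{To}. The first identifies the Chow ring $CH^*B\si_n$ over $\mathbb C$ with the completed tensor product $MU^*(B\si_n)\widehat\otimes_L\Z$. This ring is $U_n(\Z)$: in positive degrees $U_n(\Z)=U_n(\widehat\Z)$, and the proof of Theorem~\ref{T:iso} exhibits $MU^*(B\si_n)$ there as a quotient of the compact group $\cF_n(\widehat L)$. So Theorem~\ref{T:additive} presents the integral Chow rings of all symmetric groups.

The second says that the cycle map $CH^*B\si_n\otimes\F_2\to H^*(B\si_n;\F_2)$ and the squaring map on $H^*(B\si_n;\F_2)$ are injective with the same image. The Thom map from cobordism commutes with transfers, and so does squaring, being a Steenrod operation in each degree. Hence $\bigoplus_nH^*(B\si_n;\F_2)$ is isomorphic as a Hopf ring to $\bigoplus_nU_n(\F_2)$ with degrees halved. Theorem~\ref{T:additive} now yields the presentation of \cite[Theorem 1.2]{GSS}, with our $\gamma_{2^\ell,m}$ in the role of their $\gamma_{\ell,m}$.

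\end{document}
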